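\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\LARGE \bf Computing fractal dimension directly in supertransient systems with many unstable directions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.35in

\begin{abstract}
Direct methods estimate the dimension of a basin boundary, or of the stable set of a chaotic saddle, by counting how often two nearby initial conditions have different fates. They have been justified for low-dimensional hyperbolic systems, whereas supertransients often have many unstable directions. We prove that, for typical hyperbolic systems with any number of unstable directions, a two-point test gives the box-counting dimension of every stable set that locally separates phase space. In particular, the uncertainty dimension of a typical hyperbolic basin boundary equals its box-counting dimension, as McDonald, Grebogi, Ott and Yorke conjectured. For expanding boundaries there are no exceptions. For saddles there are: we give a three-dimensional hyperbolic map for which the two dimensions differ.
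\end{abstract}

Spatially extended systems can behave chaotically for a very long time before they reach an attractor \cite{CK,TL}. Such supertransients are attributed to chaotic saddles whose stable sets nearly fill phase space \cite{LW}. When several attractors coexist, the stable set may be a basin boundary (BB). Its dimension is then usually estimated from the probability $\psi(\epsilon)$ that two points within distance $\epsilon$ go to different attractors. If $\psi(\epsilon)$ scales as $\epsilon^\alpha$ in a $d$-dimensional phase space, then $d-\alpha$ is called the uncertainty dimension. It was conjectured in \cite{MGOY,P} that for typical systems this is the box-counting dimension. Nusse and Yorke \cite{NY} proved the equality for one- and two-dimensional systems that are uniformly hyperbolic on the BB. Breban and Nusse \cite{BN} introduced the Straddle Grid Dimension Algorithm (SGDA), which can also use escape times, and supported it by a scaling argument and numerical tests. It is restricted to one unstable direction. The equality is in common use in higher dimensions \cite{BL,VOG}, but we know of no proof there.

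Several unstable directions cause trouble because the map is no longer conformal along them. An invariant set of an expanding map need not even have a box-counting dimension \cite{J}. For repellers, a subadditive pressure gives an upper bound \cite{F,FS} and a superadditive one gives a lower bound \cite{CPZ}. The upper bound is attained almost surely in certain families \cite{FS}, and Li, Pan, Tong and Xu \cite{LPTX} recently showed that it is both the Hausdorff and the box-counting dimension of a generic surface repeller. Box-counting dimensions are also known for invariant graphs of some skew products \cite{KMY,DGGJ}. These results measure the set itself. They do not say whether a test on finitely many points will detect it.

This Letter removes the restriction to one unstable direction and supplies a proof. Our main result, Theorem 1, finds the scaling exponent of two straddle tests for hyperbolic systems in any dimension and identifies it with the box-counting codimension of a separating stable set. It requires an explicit nondegeneracy condition, which we prove to be generic. Theorem 2 dispenses with that condition for expanding boundaries. Theorem 3 shows that it cannot be dropped for saddles.

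Let $f$ be a $C^2$ map of a $d$-dimensional Riemannian manifold $M$, and let $R$ be a compact region on which $Df$ is invertible. We use flat notation; on a curved $M$, read $x+u$ as $\exp_xu$. The escape time is $T(x)=\min\{n\geq0:f^nx\notin R\}$, and the stable set is $S=\{T=\infty\}$. The saddle $C=\bigcap_nf^n(S)$ consists of the points on two-sided orbits in $R$. We assume that $C$ is nonempty and lies in the interior of $R$. For an ergodic probability measure $\mu$ on $C$, let $h(\mu)$ be its entropy, $\lambda_1(\mu)$ its largest Lyapunov exponent, and $\Lambda(\mu)$ the sum of its positive exponents, with multiplicity. We make two standing hypotheses.

\smallskip
(H1) {\it Hyperbolicity.} Along any two-sided orbit $(x_i)$ in $R$, the only bounded solution of $Df(x_i)^{\top}\xi_{i+1}=\xi_i$ is zero.

(H2) {\it Transience.} $\kappa=\inf_\mu[\Lambda(\mu)-h(\mu)]>0$.
\smallskip

Condition (H1) comes from Ma\~n\'e \cite{Ma}. It holds whenever each tangent vector is the sum of one that decays forward and one that decays backward, since the pairing of $\xi_i$ with an iterated vector is constant. It therefore covers hyperbolic saddles of any index, expanding repellers, and transversally connected collections of both. If $C$ is a nonattracting basic set of a diffeomorphism, then (H2) holds, $\tau=1/\kappa$ is the lifetime of the transient, and the infimum is attained by the natural measure $\mu_0$ \cite{Bo}.

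The indirect approach estimates the codimension of $S$ by $1/(\tau\lambda_1(\mu_0))$ \cite{KG,LW,HOY}. The exponent that we obtain is
\begin{equation}\label{alpha}
\alpha=\inf_\mu\frac{\Lambda(\mu)-h(\mu)}{\lambda_1(\mu)},
\end{equation}
which is at most that estimate. For a repeller with $\alpha\leq1$, the number $d-\alpha$ is the pressure bound mentioned above. No Lyapunov exponent has to be computed in the algorithm.

We need three geometric notions.

{\it Separating sets.} We call $S$ separating if each $y\in C$ has a neighborhood $U$ such that every neighborhood of $y$ meets at least two connected components of $U\setminus S$.

{\it Basin boundaries.} We call $S$ a BB if $R\setminus S$ is partitioned into relatively open sets, the basins, with two properties: $x$ and $fx$ lie in the same basin whenever both lie in $R\setminus S$, and every neighborhood of a point of $C$ meets two basins. A BB is separating.

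{\it Nondegeneracy.} The strong unstable manifold $W^{uu}(p)$ of a periodic point $p\in C$ is the local invariant manifold belonging to the multipliers of largest modulus. We call $S$ nondegenerate if, for every such $p$, the manifold $W^{uu}(p)$ contains a point outside $S$. Backward iteration then gives such points arbitrarily near $p$.

Write $\delta(x)$ for the distance from $x$ to $S$, and $S_\epsilon=\{\delta\leq\epsilon\}$. We often use the following consequence of compactness.

\smallskip
(F) For each neighborhood $V$ of $C$ there are $n_V$ and $\delta_V>0$ such that a point $x$ with $n_V$ successive preimages in $R$ lies in $V$ if either $T(x)\geq n_V$ or $\delta(x)\leq\delta_V$.
\smallskip

Fix any integer $m$ that is at least $n_V$ for some compact neighborhood $V$ of $C$ in the interior of $R$.

{\it Escape test.} Flag the pair $\{x,x'\}$ if the smaller of the two escape times is finite and at least $m$, and the larger exceeds it by at least $m$.

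{\it Basin test.} If $S$ is a BB, flag $\{x,x'\}$ if the two points lie in different basins.

{\it Selection of pairs.} Fix an open set $W\supset C$ whose closure is interior to $R$. Draw $x$ uniformly from $W$ and $x'$ uniformly from the ball $B(x,\epsilon)$. Let $\psi(\epsilon)$ be the probability that the chosen test flags the pair.

\medskip
{\bf Random Straddle Algorithm.}

(i) Choose a test, a scale $\epsilon<1$ and an integer $k\geq1$.

(ii) Draw independent pairs until $k$ have been flagged. Let $n_\epsilon$ be the number drawn.

(iii) Return $\hat D=d-\log(n_\epsilon/k)/\log(1/\epsilon)$.
\medskip

With the basin test this is a form of the uncertainty method of \cite{MGOY}, and escape times have been used for similar purposes before \cite{ML,BN}. Our contribution is the following guarantee. We write $A(\epsilon)\sim\epsilon^a$ if $\log A(\epsilon)/\log\epsilon\to a$ as $\epsilon\to0$. Thus $\vol S_\epsilon\sim\epsilon^a$ means that the box-counting dimension of $S$ exists and equals $d-a$.

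\medskip
{\bf Theorem 1.} {\it Suppose that $S$ is nondegenerate, and define $\alpha$ by (\ref{alpha}).

(a) For the escape test, $\psi(\epsilon)\sim\epsilon^\alpha$.

(b) If $S$ is separating, then $\vol S_\epsilon\sim\epsilon^\alpha$.

(c) If $S$ is a BB, then $\psi(\epsilon)\sim\epsilon^\alpha$ for the basin test as well.

\noindent Moreover, for $2\leq r\leq\infty$, nondegeneracy holds on a residual subset of any $C^r$-open set of maps that satisfy the standing hypotheses.}

\medskip
{\bf Corollary.} {\it Let $2\leq r\leq\infty$. Consider the $C^r$ diffeomorphisms of a closed connected manifold that satisfy Axiom A and strong transversality and have at least two attractors. For a residual set of them, the uncertainty dimension and the box-counting dimension of the BB exist and are equal.}
\medskip

When $S$ is degenerate, the fastest expansion may run along $S$ instead of across it. To measure expansion across $S$, define for $y\in C$ and a unit vector $\xi$
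\[
F(y,\xi)=\Big(fy,\frac{Df(y)^{-\top}\xi}{|Df(y)^{-\top}\xi|}\Big),\qquad
\varphi(y,\xi)=-\log|Df(y)^{-\top}\xi| .
\]
For a compact $F$-invariant set $\cN$, put
\begin{equation}\label{alphaN}
\alpha(\cN)=\inf_\nu\frac{\Lambda(\mu)-h(\mu)}{\chi(\nu)},\qquad \chi(\nu)=\int\varphi\,d\nu .
\end{equation}
Here $\nu$ ranges over the ergodic measures on $\cN$ with $\chi(\nu)>0$, and $\mu$ is the projection of $\nu$ to $C$. A unit vector $\xi$ is a {\it normal} at $z\in S$ if some open ball $B(z+s\xi,s)$ misses $S$. Let $\cN_S$ consist of the limits $(y,\xi)$ of such pairs with $y\in C$.

\medskip
{\bf Theorem 2.} {\it Suppose that $f$ is expanding on $C$ and that $S$ is separating, whether degenerate or not. Then $\vol S_\epsilon\sim\epsilon^{\alpha(\cN_S)}$. If $S$ is a BB, then $\psi(\epsilon)\sim\epsilon^{\alpha(\cN_S)}$ for the basin test.}

\medskip
{\bf Theorem 3.} {\it For each integer $r\geq2$ there is a three-dimensional $C^r$ map satisfying the standing hypotheses whose BB has lower box-counting dimension at least $2+1/(r+3)$ and upper uncertainty dimension at most $2+1/(r+4)$.}
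\medskip

The count $n_\epsilon$ has mean $k/\psi$ and relative standard deviation at most $k^{-1/2}$. Markov's inequality, applied to $n_\epsilon$ and to the number of flags in a given number of draws, yields
\[
\Pr\big(\,|\hat D-(d-\log\psi/\log\epsilon)|>\zeta\,\big)\leq2\epsilon^\zeta .
\]
Hence, for a nondegenerate separating $S$, the output converges almost surely to the box-counting dimension along $\epsilon=2^{-n}$. The same holds for the basin test in Theorem 2. In Theorem 1 the expected number of trajectories is $2k\epsilon^{-\alpha+o(1)}$, and $\alpha\leq1/(\tau\lambda_1(\mu_0))$ is small for a supertransient. A grid that resolves the scale $\epsilon$ on a single segment already has of order $\epsilon^{-1}$ points.

\medskip
{\bf Proofs.} The letters $c$ and $K$ denote positive constants that may change from line to line. We write $B_n(y,s)$ for the set of points whose iterates at times $0,\dots,n$ are at distance less than $s$ from those of $y$.

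\smallskip
{\it (a) Orbit segments.} For $x_0,\dots,x_n\in R$, let $A_i=Df(x_i)$. Define $L$ on sequences $u=(u_0,\dots,u_n)$ by $(Lu)_i=u_i-A_{i-1}u_{i-1}$ for $1\leq i\leq n$. For an orbit $x_i=f^ix$, put
\[
J_n(x)=\det\Big(\sum_{i=0}^nDf^i(x)^\top Df^i(x)\Big)^{1/2}.
\]
This is the Jacobian of $x\mapsto(x_0,\dots,x_n)$, the embedding that Gromov used to bound entropy \cite{Gr}.

\medskip
{\bf Lemma 1.} {\it The following hold uniformly in $n$.

(i) If all jumps $|x_{i+1}-fx_i|$ are small enough, then $c\leq LL^\top\leq K$. The blocks of the right inverse $L^+=L^\top(LL^\top)^{-1}$ satisfy $\|L^+_{ij}\|\leq Ke^{-c|i-j|}$. Also, no ergodic measure on $C$ has a zero exponent.

(ii) For orbit segments in $R$, $c\leq J_{n+l}(x)/(J_n(x)J_l(f^nx))\leq K$. Moreover, $n^{-1}\log J_n\to\Lambda(\mu)$ at $\mu$-almost every point.

(iii) There is $r_1>0$ with this property. If the orbits from a Borel set $Y$ stay in $R$ and within $2r_1$ of one another up to time $n$, then $\int_YJ_n\leq K(n+1)^{d/2}$.}

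\smallskip
{\it Proof.} (i) By (H1) and compactness there is $n_0$ such that, along any segment $x_{-n_0},\dots,x_{n_0}$ in $R$ with small jumps, solutions of $A_i^\top\xi_{i+1}=\xi_i$ satisfy $\max_{|j|\leq n_0}|\xi_j|\geq2|\xi_0|$. Iterating this shows that no nonzero solution along a two-sided orbit grows subexponentially in both time directions. Zero exponents are thus excluded.

Now take any $\xi_1,\dots,\xi_n$, set $\xi_0=\xi_{n+1}=0$, and let $e_i=\xi_i-A_i^\top\xi_{i+1}=(L^\top\xi)_i$. Comparison with the exact solution through $\xi_i$ gives
\[
|\xi_i|\leq\tfrac12\max_{|j-i|\leq n_0}|\xi_j|+K\sum_{|j-i|\leq n_0}|e_j| .
\]
Within $n_0$ of either end, this follows instead from $\xi_0=\xi_{n+1}=0$. Repeated substitution gives $|\xi_i|\leq K\sum_j2^{-|i-j|/n_0}|e_j|$, so $\|\xi\|_2\leq K\|L^\top\xi\|_2$. The decay of $L^+_{ij}$ follows from the Neumann series for $(LL^\top)^{-1}$ in powers of the block tridiagonal contraction $I-LL^\top/K$.

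(ii) Row operations of determinant one reduce $L$ to $[-P\ \ I]$, where $P$ is the column of blocks $Df^i(x)$, $1\leq i\leq n$. Hence $\det LL^\top=\det(I+P^\top P)=J_n^2$. For a segment of length $n+l$, the matrix $LL^\top$ has the matrices of the two subsegments as diagonal blocks, and its off-diagonal block has rank at most $d$. The Schur complement of the first block thus differs from the second block by a matrix of rank at most $d$. Both have spectrum in $[c,K]$, so their determinants are comparable. This proves the first claim.

Along a Lyapunov regular orbit, use a basis adapted to the Oseledets splitting. The form $\sum_{i\leq n}|Df^iv|^2$ is then within a factor $e^{o(n)}$ of $\sum_je^{2n\max(\lambda_j,0)}v_j^2$. This proves the second claim.

(iii) The integral is the $d$-dimensional area of the set of orbit segments issuing from $Y$. Form $L$ along one of them. The difference $u$ of any two satisfies $\|Lu\|_2\leq Kr_1\|u\|_2$. For small $r_1$, part (i) shows that its component orthogonal to $\ker L$ has norm at most $\|u\|_2/2$. Projection to the $d$-dimensional space $\ker L$ therefore shrinks distances on this set by at most a factor of two. The image has diameter at most $Kr_1\sqrt{n+1}$. \eop

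The next lemma moves an escaping point onto an unstable manifold without crossing $S$.

\medskip
{\bf Lemma 2.} {\it Let $p\in C$ be periodic, and let $z\notin S$ be close to $p$. Then a path in $B(p,K|z-p|)\setminus S$ joins $z$ to a point $b$ having a backward orbit that stays within $K|z-p|$ of the backward periodic orbit of $p$.}

\smallskip
{\it Proof.} Let $n=T(z)-1$, which is large. Applying (F) to a neighborhood $V$ with $f(V)\subset R$ gives
\begin{equation}\label{far}
\delta(f^nz)>\delta_V .
\end{equation}
Let $x_{-l},\dots,x_n$ consist of $l$ points of the periodic past of $p$, followed by $z,\dots,f^nz$. Its sequence of jumps $e_i=x_i-fx_{i-1}$ vanishes except for $e_0=z-p$. Let $Q(u)_i=f(x_{i-1}+u_{i-1})-fx_{i-1}-A_{i-1}u_{i-1}$.

By Lemma 1(i), $L^+$ is bounded in the supremum norm. For $0\leq s\leq1$, the map $u\mapsto L^+(Q(u)-se)$ is therefore a contraction of a ball of radius $K|z-p|$. Its fixed point $u^s$ is continuous in $s$, and $u^0=0$. The sequence $x+u^s$ has jumps $(1-s)e$, so it is an orbit from time $0$ on. By (\ref{far}), $z+u_0^s\notin S$. For $s=1$ the whole sequence is an orbit. Let $b$ be a limit of the points $z+u^1_0$ as $l\to\infty$. Again $b\notin S$ by (\ref{far}), so for some large $l$ the path can be extended to $b$. \eop

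{\it (b) Upper bounds.} Let $\cN$ be compact, with $F^{-1}\cN=\cN$ and a nonempty fiber over each point of $C$. Define the upper semicontinuous function
\[
a_l(y)=\max_{(f^ly,\xi)\in\cN}|Df^l(y)^\top\xi|=\max_{(y,\xi)\in\cN}\exp\sum_{i<l}\varphi(F^i(y,\xi)).
\]

{\bf Lemma 3.} {\it For $0\leq t<\alpha(\cN)$ there is $l$ with the following property. Let $g\geq0$ be a Borel function such that each $y\in C$ has a neighborhood on which $g\leq3a_l(y)$. Then $C$ has a neighborhood $V$, with $f^i(V)\subset R$ for $0\leq i\leq l$, such that}
\begin{equation}\label{moment}
\sum_{j\geq1}\int_{Y_j}\prod_{i<j}g(f^{il}x)^t\,dx<\infty,\qquad Y_j=\bigcap_{i<j}f^{-il}V .
\end{equation}

{\it Proof.} Finitely many hyperplanes through the origin cut the unit sphere into pieces of any prescribed small diameter. Their pullbacks under $n$ linear maps cut it into $O(n^d)$ pieces. Thus the fibers of $F$ carry no entropy, and $h(\nu)=h(\mu)$ by the Ledrappier--Walters formula \cite{LeW}. By (H2) and (\ref{alphaN}), every ergodic $\nu$ on $\cN$ satisfies
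\[
h(\nu)-\Lambda(\mu)+t\chi(\nu)\leq-\kappa\big(1-t/\alpha(\cN)\big)<0 .
\]
By Lemma 1(ii), the length-$l$ Birkhoff sum of $i^{-1}\log J_i$ differs from $\log J_l$ by at most $Kl/i$ plus a constant depending on $i$. Its integral differs from $\Lambda(\mu)$ by at most $K/i$. Apply the variational principle on $\cN$ to $t\varphi-i^{-1}\log J_i$, with $i$ large. It follows that the weight $w=a_l^t/J_l$ has sum at most $e^{-cl}$ over every $(l,r_1)$-separated subset of $C$, once $l$ is large.

Choose points of $C$ successively, each maximizing $w$ outside the balls $B_l(y,r_1)$ of those already chosen. This produces a finite separated set $E$. Each point of $C$ lies in the ball of some $y\in E$ of at least the same weight. Hence each $x$ in a small neighborhood $V$ of $C$ can be assigned a point $y\in E$ with
\[
x\in B_l(y,r_1),\qquad g(x)^t\leq3^{t+1}w(y)J_l(x).
\]
Split $Y_j$ according to the points assigned to $x,f^lx,\dots,f^{(j-1)l}x$. Parts (ii) and (iii) of Lemma 1 bound the $j$th integral by $K(jl+1)^{d/2}(Ke^{-cl})^j$, where $K$ does not depend on $l$. Take $l$ so large that $Ke^{-cl}<1$. \eop

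Given $V$, let $V_0$ be a neighborhood of $C$ whose iterates up to time $n_V+m$ lie in $V$. For $x\in V_0\setminus S$, let $j(x)$ be the first $j$ with $f^{jl}x\notin V$. By (F),
\begin{equation}\label{exit}
T(x)\leq j(x)l+n_V,\qquad\delta(f^{j(x)l}x)>\delta_V .
\end{equation}
By (\ref{moment}) and Markov's inequality,
\begin{equation}\label{markov}
\vol\Big\{x\in V_0\setminus S:\ \prod_{i<j}g(f^{il}x)\geq c/\epsilon\ \mbox{ for some }1\leq j\leq j(x)\Big\}=O(\epsilon^t).
\end{equation}

It suffices to estimate volumes in $V_0$. Indeed, by (F) a fixed iterate $f^{n_1}$ carries into $V_0$ both a neighborhood of $S$ and all points of sufficiently large escape time. On these points $f^{n_1}$ is Lipschitz, has bounded multiplicity, and has Jacobian bounded away from zero.

First let $\cN$ contain all unit vectors over $C$. Then $a_l=\|Df^l\|$ and $\alpha(\cN)\geq\alpha>0$. Take $g=2\|Df^l\|$. By (F), $S\cap V_0\subset Y_j$ for all $j$, so the case $t=0$ shows that $\vol S=0$.

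Suppose the escape test flags a pair of length at most $\epsilon$. When the first orbit leaves $R$, the other lies in the compact neighborhood used to define $m$. They are then a fixed distance $r_0$ apart. In particular, both escape times are at least $c\log(1/\epsilon)$. The image of the pair under $f^{n_1}$ is therefore a flagged pair in $V_0$ of length at most $K\epsilon$.

Let $x\notin S$ be a member of such a pair in $V_0$. By (\ref{exit}), for a small fixed $c$ there is a first $j\leq j(x)$ at which the two orbits, at time $jl$, are more than $c$ apart. Until then, each block of $l$ steps multiplies their distance by at most $g$. So $x$ belongs to a set of the form (\ref{markov}). This gives $\psi(\epsilon)=O(\epsilon^t)$ for the escape test. A point of $(V_0\cap S_\epsilon)\setminus S$ forms a flagged pair with its nearest point in $S$, so the same bound holds for $\vol S_\epsilon$. A short pair flagged by the basin test spans a segment that meets $S$. Thus, for both tests,
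\begin{equation}\label{upper}
\psi(\epsilon)+\vol S_\epsilon=O(\epsilon^t)\qquad\mbox{for every }t<\alpha .
\end{equation}

Next take $\cN=\cN_S$. Its fibers are nonempty because $S$ has no interior. Near a point of $C$, the map $f$ is a $C^2$ diffeomorphism carrying $S$ onto $S$, so it and its inverse carry normals to normals. Hence $F^{-1}\cN_S=\cN_S$. Put $g=(\delta\circ f^l)/\delta$ off $S$, and $g=0$ on $S$. Almost everywhere, $\nabla\delta$ is a normal at the nearest point of $S$. The Lipschitz constant of $\delta\circ f^l$ on a small ball about $y\in C$ is therefore at most $2a_l(y)$. Since $\delta\circ f^l$ vanishes on $S$, Lemma 3 applies. The product in (\ref{markov}) now telescopes, and at $j=j(x)$ it is at least $\delta_V/\delta(x)$. So, for the basin test where it is defined,
\begin{equation}\label{upperN}
\vol S_\epsilon=O(\epsilon^t),\quad\psi(\epsilon)=O(\epsilon^t)\qquad\mbox{for every }t<\alpha(\cN_S).
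\end{equation}

\smallskip
{\it (c) Return maps.} For the lower bounds we construct many close pairs whose orbits end in two prescribed open sets. The return maps below follow Katok's horseshoe construction \cite{Ka,KM}; see also \cite{CPZ}.

Fix an ergodic $\mu$ and a positive exponent $\chi$ of $\mu$. Write $h=h(\mu)$ and $\Lambda=\Lambda(\mu)$. Let $(\Omega,\sigma,\mathbb P)$ be an invertible ergodic extension of $(f,\mu)$, with factor map $y:\Omega\to C$. Choose $\gamma>0$ with $3\gamma$ smaller than the moduli of the exponents and the gaps between distinct exponents. Let $0<\eta<\gamma/4$. Constants implicit in $O(\eta)$ do not depend on $\eta$.

The Oseledets--Pesin reduction theorem \cite{KM} provides measurable matrices $\Theta(\omega)$ and a function $\ell$ with
\[
\|\Theta^{\pm1}\|\leq\ell,\qquad e^{-\eta}\leq(\ell\circ\sigma)/\ell\leq e^\eta ,
\]
such that $\Theta(\sigma\omega)^{-1}Df(y(\omega))\Theta(\omega)$ is block diagonal. There is one block for each exponent $\lambda$, with singular values in $[e^{\lambda-\eta},e^{\lambda+\eta}]$. Split $\mathbb R^d=E_1\oplus E_2\oplus E_3$ according to $\lambda\geq\chi$, $0<\lambda<\chi$ and $\lambda<0$. Write $E_u=E_1\oplus E_2$, use subscripts for components, and set $\|v\|=\max(|v_u|,|v_3|)$.

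In the charts $v\mapsto y(\omega)+\Theta(\omega)v$, the derivative of $f$ differs from the block matrix by at most $K\ell^3|v|$. Cut off the nonlinear part outside radius $c\ell^{-3}$. For small $c$ this gives diffeomorphisms of $\mathbb R^d$ whose derivatives are everywhere as close to the block matrices as we wish. The usual cone estimates then apply to any composition $H$ of $n$ such maps. Let $\Delta^0,\dots,\Delta^n$ be the difference of two orbits.

\smallskip
(C1) The cone $\cK=\{|\Delta_2+\Delta_3|\leq|\Delta_1|/2\}$ is forward invariant. Inside it, each step multiplies $|\Delta_1|$ by at least $e^{\chi-2\eta}$. Outside it, each step multiplies $|\Delta_2+\Delta_3|$ by at most $e^{\chi-\gamma}$.

(C2) The corresponding cones about $E_u$ and $E_3$ give
\begin{gather*}
\|\Delta^i\|\leq\max\big(e^{-\gamma i}\|\Delta^0\|,\,e^{-\gamma(n-i)}\|\Delta^n\|\big),\\
|\Delta^n_3|\leq\max\big(\tfrac12|\Delta^n_u|,\,e^{-\gamma n}|\Delta^0_3|\big),\qquad
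|\Delta^0_u|\leq\max\big(\tfrac12|\Delta^0_3|,\,e^{-\gamma n}|\Delta^n_u|\big).
\end{gather*}

(C3) By the graph transform, $v\mapsto(Hv)_u$ maps each plane parallel to $E_u$ diffeomorphically onto $E_u$, with Jacobian $e^{n(\Lambda+O(\eta))}$. The same holds for $E_1$, with $\Lambda$ replaced by the sum of the exponents in $E_1$.
\smallskip

By the Brin--Katok local entropy formula \cite{BK}, there are $r_2>0$ and a set of positive measure on which $\ell\leq\ell_0$ and $\mu(B_n(y(\omega),r_2))\leq Ke^{-n(h-\eta)}$ for all $n$. Fix $\rho>0$, small in terms of all the preceding choices. Then take a subset $\Gamma$ of positive measure on which $y$ and $\Theta$ are nearly constant, and fix $\omega_*\in\Gamma$.

When $\omega$ and $\sigma^n\omega$ both lie in $\Gamma$, use the chart at $\omega_*$ at times $0$ and $n$. Center the cutoffs on the reference orbit $y(\sigma^i\omega)$. If $\Gamma$ is small enough, (C1)--(C3) persist and the ends of the reference orbit have norm at most $\rho/100$. We call the resulting composition $G$ a {\it return map}, and we use only lengths with $e^{-\gamma n}\leq1/2$.

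By (C2), an orbit starting in
\[
Q_G=\{v:\|v\|\leq\rho,\ \|Gv\|\leq\rho\}
\]
is within $3\rho e^{-\gamma\min(i,n-i)}$ of the reference orbit in the $i$th chart. Since $3\eta<\gamma$, it never reaches the cutoffs. It is therefore a true orbit of $f$. It stays within $3\rho\ell_0$ of the reference orbit in $M$, and so in $W$.

By the mean ergodic theorem, every interval $[n',(1+\eta)n']$ with $n'$ large contains an $n$ with $\mathbb P(\Gamma\cap\sigma^{-n}\Gamma)\geq\mathbb P(\Gamma)^2/2$. Take a maximal $(n,r_2)$-separated family of the corresponding reference orbits. With $6\rho\ell_0<r_2$, it gives
\begin{equation}\label{many}
\mbox{at least $ce^{n(h-\eta)}$ return maps of length $n$ with disjoint sets $Q_G$.}
\end{equation}

Every return map satisfies, by (C2),
\begin{equation}\label{junction}
\max\big(|(Gv)_3|,|v_u|\big)\leq\tfrac12\max\big(|v_3|,|(Gv)_u|\big)+\rho/50 .
\end{equation}
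Fix one return map $G_0$. By (C2) and (C3), the map $(v_3,(G_0v)_u)\mapsto((G_0v)_3,v_u)$ is a contraction. Hence $G_0$ has a fixed point $p$, and $\|p\|\leq\rho/25$ by (\ref{junction}). This is a periodic point of $f$ in $C$.

We will choose an integer $j\geq0$, a vector $e\in E_1$ with $|e|\leq\rho/4$, and a nonempty open subset $D$ of the ball of radius $\rho/4$ in $E_u$. Given these, define for each return map $G$
\[
H=G_0^j\circ G,\qquad X_G=\{v:|v_3|\leq\rho/4,\ (Hv)_u\in D\}.
\]
For $0\leq s\leq1$, let $\Phi_sv$ be the unique point of $v+E_1$ with
\[
(H\Phi_sv-Hv)_1=se .
\]
For $v\in X_G$, take the largest coordinate norm among $v,Gv,G_0Gv,\dots,Hv$ and apply (\ref{junction}). This shows that all these points have norm at most $\rho/4$. By (C1), the corresponding points for $\Phi_sv$ differ from them by at most $2|e|$. Hence $\Phi_sv\in Q_G$, and all these orbits are true orbits in $W$.

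\smallskip
{\it (d) The targets.} We now choose $j$, $e$, $D$ and two open sets $O$, $O'$, all independent of $G$, such that
\begin{equation}\label{target}
H(X_G)\subset O,\qquad H\Phi_1(X_G)\subset O' .
\end{equation}
Depending on the assertion to be proved, we arrange one of the following.

\smallskip
(T1) $T$ is bounded on $O'$, and $\inf_OT\geq\sup_{O'}T+2m$.

(T2) $O$ and $O'$ lie in different components of $U\setminus S$, where $U$ contains all the curves $s\mapsto H\Phi_sv$, $v\in X_G$.

(T3) $O$ and $O'$ lie in different basins.
\smallskip

{\it Targets for Theorem 1.} Take $\chi=\lambda_1(\mu)$. Two points whose backward $G_0$-orbits approach each other at a rate greater than $\chi-\gamma$ per step must differ by a vector in $\cK$. Otherwise all the backward differences would lie outside $\cK$, and (C1) would forbid that rate.

By (C1), the largest exponent of $p$ is at least $\chi-2\eta$. Choose $q\in W^{uu}(p)\setminus S$ close to $p$. Then $q-p\in\cK$. Put $e=(q-p)_1$, and let $O'$ be a small ball about $q$ that misses $S$ and on which $T\leq T(q)$.

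We claim that there is a neighborhood $O_0$ of $p$ such that, for all large $j$,
\begin{equation}\label{claim}
w\in O_0,\quad(w'-w)_1=e,\quad G_0^{-j}w'-G_0^{-j}w\in\cK\quad\Longrightarrow\quad w'\in O' .
\end{equation}
If not, a limit gives $q'\notin O'$ with $(q'-p)_1=e$ and $G_0^{-j}q'-p\in\cK$ for all $j$. Both $q$ and $q'$ then approach $p$ backward at rate at least $\chi-2\eta$, so $q'-q\in\cK$. But $(q'-q)_1=0$. Hence $q'=q$, a contradiction.

Next choose a point $b\in O_0$ whose backward orbit stays very near that of $p$, and a small ball $O\subset O_0$ about $b$. For (T1) take $b=p$, near which $T$ is arbitrarily large. For (T2), let $U$ be the neighborhood of $p$ given by separation, and take $q$ so close to $p$ that $U$ contains the chart ball of radius $3|e|$ about $p$. There are points $z$ arbitrarily near $p$ in a component of $U\setminus S$ other than that of $q$. Lemma 2 gives $b$ in the same component as $z$. For (T3), do the same with $z$ in a basin other than that of $q$.

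Finally, compare the orbit of $v\in X_G$ with the backward orbit of $b$ during the last $j$ returns. By (C2),
\[
|(Hv-b)_3|\leq\max\big(\tfrac12|(Hv-b)_u|,\,e^{-\gamma j}\rho\big).
\]
So $H(X_G)\subset O$ if $D$ is a small ball about $b_u$ and $j$ is large. The second half of (\ref{target}) follows from (\ref{claim}), because $G\Phi_1v-Gv\in\cK$.

{\it Targets for Theorem 2.} Here $E_3=0$. Let $\nu$ be ergodic on $\cN_S$, and let $\Omega$ be its natural extension, with coordinates $(y(\omega),\xi(\omega))$. The pairing of $\xi$ with an iterated tangent vector is multiplied by $e^\varphi$ at each step. If it is nonzero for an Oseledets vector of exponent $\lambda$, then forward iteration gives $\lambda\geq\chi(\nu)$ and backward iteration gives $\lambda\leq\chi(\nu)$. Thus $\chi=\chi(\nu)$ is a positive exponent, and $\xi$ annihilates all the other Oseledets spaces. In particular, $\Theta(\omega_*)^\top\xi(\omega_*)$ is a positive multiple of a unit vector $e_0\in E_1$.

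Choose $z\in S$ and a normal $\xi$ at $z$, with $(z,\xi)$ close to $(y(\omega_*),\xi(\omega_*))$. Then $\langle\Theta(\omega_*)^\top\xi,e_0+w\rangle>0$ for all $w\in E_2$ with $|w|\leq1/2$. Contracting inverse branches give $z$ a backward orbit in $R$, so $z\in C$. Let $U$ be its neighborhood given by separation, and let $O'\subset U\setminus S$ be a small ball tangent at $z$ with inward normal $\xi$.

For small $s_0>0$, the compact disk $\{z+s_0(e_0+w):w\in E_2,\ |w|\leq1/2\}$ in the chart lies in $O'$. Put $e=s_0e_0$ and $j=0$. Let $D=O$ be a tiny ball very near $z$, in another component for (T2) or another basin for (T3). Since $H\Phi_1v-Hv$ lies in $\cK$ and has first component $e$, we obtain (\ref{target}).

\smallskip
{\it (e) Lower bounds.} By (C1), the distance in $M$ from $v$ to $\Phi_sv$ is at most $Ke^{-n(\chi-2\eta)}$, where $n$ is the length of $G$. Given a small $\epsilon$, let $n'$ be the least length for which this is at most $\epsilon/2$. Choose $n\in[n',(1+\eta)n']$ as in (\ref{many}), and let $X$ be the union of the corresponding sets $X_G$. By (C3) and Fubini's theorem,
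\begin{equation}\label{volume}
\vol X\geq ce^{n(h-\Lambda-O(\eta))}\geq c\,\epsilon^{(\Lambda-h)/\chi+O(\eta)} .
\end{equation}

Under (T2), each curve $s\mapsto H\Phi_sv$ meets $S$. The orbits leading to it stay in $R$, so the curve $s\mapsto\Phi_sv$ also meets $S$. Hence $X\subset S_\epsilon$.

Under (T1) or (T3), let $\pi(x)$ be the fraction of $B(x,\epsilon)$ that the corresponding test flags when paired with $x$. For $x\in X$, almost every $x'\in B(x,\epsilon/2)$ is flagged with $x$ or with $\Phi_1x$. For the basin test, this is because $x'$ cannot share a basin with both. For the escape test, it is because $T(x)\geq T(\Phi_1x)+2m$, while $T\geq m$ near $X$ for small $\rho$. Therefore
\[
\pi(x)+\pi(\Phi_1x)\geq c\qquad(x\in X).
\]
The map $\Phi_1$ is injective on $X$, since the sets $Q_G$ are disjoint. It preserves planes parallel to $E_1$, so by (C3) its Jacobian is at least $ce^{-O(\eta)n}$. Integrating over $X$ and changing variables gives
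\[
\psi(\epsilon)\geq ce^{-O(\eta)n}\vol X .
\]

Now let $\epsilon\to0$, then $\eta\to0$, and then take the infimum over $\mu$ or $\nu$. Together with (\ref{volume}), (\ref{upper}) and (\ref{upperN}), this proves Theorem 1(a)--(c) and Theorem 2. \eop

{\it (f) Nondegeneracy is generic.} By Lemma 1(i), the periodic orbits in $R$ are hyperbolic. Those of any given period are therefore finite in number and vary continuously with $f$. The dimension of $W^{uu}(p)$ is upper semicontinuous, so it is locally constant on an open dense set of maps. There $W^{uu}(p)$ varies continuously, and having a point that leaves $R$ is an open condition. It remains to produce such a point by an arbitrarily small perturbation.

Suppose $W^{uu}(p)\subset S$, and choose a nonperiodic point $q$ on it near $p$. Then $q\in C$. By Lemma 1(i), there is $n_2$ with $\sum_{i>n_2}\|L^+_{0i}\|\leq1/4$ for every orbit segment in $R$. Take a smooth bump function $0\leq\beta\leq1$ with $\beta(q)=1$. Make its support miss the orbit of $p$, the backward iterates of $q$ along the strong unstable manifolds, and $fq,\dots,f^{n_2}q$. For each small vector $w$, the point $q$ remains on the strong unstable manifold of $p$ for $f_w=f+\beta w$.

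Since $\vol S=0$, there is $z\notin S$ with $\zeta=|z-fq|$ arbitrarily small. Form $L$ along $z_i=f^iz$, $0\leq i\leq n=T(z)-1$, and let $K_0\geq1$ bound $L^+$ in the supremum norm. On the convex set $\{\|u\|_\infty\leq3K_0\zeta,\ |u_0|\leq\zeta\}$, define
\[
w(u)=z+u_0-fq,\qquad e_i(u)=f_{w(u)}(z_{i-1}+u_{i-1})-z_i-A_{i-1}u_{i-1}.
\]
Then $|e_i|\leq2\zeta+O(\zeta^2)$ for all $i$, and $e_i=O(\zeta^2)$ for $i\leq n_2$. So $u\mapsto L^+e(u)$ maps the convex set into itself, and Brouwer's theorem gives a fixed point. For it, $z_i+u_i$ is the $f_w$-orbit of $f_w(q)$, and $|w|\leq2\zeta$.

As in (\ref{far}), $z_n$ lies in the compact set $R\cap\{\delta\geq\delta_V\}$. All points near this set leave $R$ under all maps near $f$. Hence $q$ leaves $R$ under $f_w$ when $\zeta$ is small. The bump function is fixed, so $f_w\to f$ in $C^r$. This completes the proof of Theorem 1. \eop

{\it (g) The Corollary and two special cases.} Let $f$ be as in the Corollary, and let $\Sigma$ be the set of points in the closures of two different basins of attraction. Suppose that a basic set meets $\Sigma$ at $y$. From any point $x$ in the stable set of this basic set, arbitrarily fine pseudo-orbits lead to $y$ and then into either of two attractors. The shadowing property \cite{Ro} gives $x\in\Sigma$. So $\Sigma$ is a union of stable sets of basic sets.

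Let $R$ be a compact neighborhood of $\Sigma$ that misses the other basic sets. Then $S=C=\Sigma$, and by structural stability \cite{Ro} the same $R$ serves for nearby maps. Strong transversality gives (H1). No basic set in $\Sigma$ is an attractor, which gives (H2) \cite{Bo}. The basins of attraction have full measure \cite{Bo}. Label each point outside $\Sigma$ by the only basin of attraction that meets its small neighborhoods. This makes $S$ a BB in our sense and changes the basin test only on a null set. Theorem 1 now applies. \eop

If $C$ is hyperbolic with one unstable direction, no genericity is needed. Nondegeneracy follows from Lemma 2. Separation holds because the local stable manifolds are hypersurfaces in the null set $S$. Thus Theorem 1 includes all hyperbolic saddles of the kind considered in \cite{BN}.

For $d\geq2$, the results on the basin test also hold for randomly placed and oriented segments of length exactly $\epsilon$, with any refinement as in the SGDA. The upper bound is again $K\vol S_\epsilon$. For the lower bound, a uniform vector in the unit ball can be written as the sum of two dependent, uniformly distributed unit vectors. If the basin changes along the sum, it changes along one of the two steps. One then applies the theorems with a slightly smaller $W$.

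\medskip
{\bf Examples.}
{\it (a) A piecewise linear repeller.} Take the product of two Cantor repellers, each with two linear branches, of slopes $4$ and $3$ respectively. It is nondegenerate but not separating. The escape test has exponent $\alpha=\log3/\log4\approx0.79$, whereas the codimension is $3/2-\log2/\log3\approx0.87$. So separation cannot be omitted from Theorem 1(b).

{\it (b) A Weierstrass boundary.} On the cylinder, let
\[
f(\theta,y)=(N\theta\bmod1,\ ay-t\cos2\pi\theta),
\]
where $N$ is an integer and $1<a<N$. The basins of $y=\pm\infty$ are divided by the graph of $t\sum_{i\geq0}a^{-i-1}\cos2\pi N^i\theta$. For $t\neq0$ this function is nowhere differentiable \cite{Ha}, so $S$ is nondegenerate. Theorem 1 gives $\alpha=\log a/\log N$ for both tests, in agreement with the known dimension of the graph \cite{KMY}. For $t=0$ the boundary is a circle with vertical normals, and Theorem 2 gives the exponent $\log a/\log a=1$. For the basin test at fixed $\epsilon$, the probability $\psi$ is continuous in $t$. The convergence as $\epsilon\to0$ therefore cannot be uniform in the map.

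{\it (c) A saddle for which the dimensions differ.} We prove Theorem 3. Let $N=2^{r+3}$. Let $0\leq\beta\leq1$ be smooth and supported in $(-1/8,1/8)$, with $\beta(0)=1$. Represent $\theta\in\mathbb R/\mathbb Z$ in $[-1/2,1/2]$, and set
\[
g(\theta,s)=s^{r+1}\beta(\theta/s)\quad(0<s<2),\qquad g(\theta,s)=0\quad(s\leq0).
\]
Near the origin, $g$ is homogeneous of degree $r+1$, and elsewhere it is smooth, so it is $C^r$. Its extension to larger $s$ plays no role. Define
\[
f(\theta,y,s)=\big(N\theta\bmod1,\ 2y-g(\theta,s),\ s/2\big),\qquad R=\{|y|\leq2,\ |s|\leq1\},
\]
and put
\[
u=\sum_{i\geq0}u_i,\qquad u_i(\theta,s)=2^{-i-1}g(N^i\theta,2^{-i}s).
\]
Then $0\leq u\leq1$ for $|s|\leq1$, and $y-u$ doubles at each step. So $S$ is the graph of $u$, and it divides the basins of $y=\pm\infty$. The saddle $C$ is the circle $y=s=0$, on which $Df=\operatorname{diag}(N,2,1/2)$. Hence (H1) holds, and (H2) holds with $\kappa=\log2$.

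For $0<s\leq1$, the function $u_i(\cdot,s)$ consists of $N^i$ spikes centered at the multiples of $N^{-i}$. They have height $\frac12s^{r+1}2^{-(r+2)i}$ and total width at most $2^{-i}/4$. Summing the widths shows that $u(\cdot,s)$ vanishes on at least half of the circle. So at least half of the intervals between consecutive multiples of $N^{-i}$ contain a zero of $u$. If $s\geq1/2$, then on each of these intervals $u$ takes every value from $0$ to $c2^{-(r+2)i}$. Choosing $i$ with $N^{-i}\leq\epsilon<N^{1-i}$ gives
\[
\vol S_\epsilon\geq c2^{-(r+2)i}\geq c\,\epsilon^{(r+2)/(r+3)} .
\]

The basin test, however, responds to the area of the spikes. Integrating over $(\theta,s)$, we have $\int|u_i|\leq KN^{-i}$ and $\int|\nabla u_i|\leq K2^i$. A pair $(\theta,y,s)$, $(\theta',y',s')$ of length at most $\epsilon$ is flagged only if $|y-u(\theta,s)|\leq\epsilon+|u(\theta',s')-u(\theta,s)|$. Integrating first in $y$ gives
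\[
\psi(\epsilon)\leq K\epsilon+K\sum_{i\geq0}\min(N^{-i},2^i\epsilon)\leq K\epsilon^{(r+3)/(r+4)} .
\]
These two estimates prove Theorem 3. \eop

Noninvertibility is not the cause. Adding a complex coordinate $w\mapsto e^{2\pi\sqrt{-1}\,\theta}+w/(10N)$, with $|w|\leq2$, makes the map injective on the enlarged region and changes neither estimate.

\medskip
{\bf Summary.} For typical hyperbolic systems with any number of unstable directions, a test on random pairs of points gives the box-counting dimension of a BB, and more generally of any separating stable set. The number of trajectories grows as $1/\epsilon$ raised to the codimension, which is small for supertransients. For expanding boundaries the basin test is always correct, while for degenerate saddles it can fail in every finite smoothness class. We do not know whether it can fail for a $C^\infty$ saddle satisfying (H1) and (H2), and nonhyperbolic systems remain outside these results.

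\end{document}
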